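\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hx}{H_{\rm ext}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\Div}{div}

\title[Struwe-like solutions for magnetoviscoelastic fluids]{A short proof of existence and uniqueness of Struwe-like solutions for magnetoviscoelastic fluids}
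\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Anna, Kortum and Schl\"omerkemper proved that the equations of a magnetoviscoelastic fluid on the two-dimensional torus have a unique Struwe-like solution for every initial datum of finite energy, and that the exchange energy concentrates at each of its finitely many singular times. We give a short, self-contained proof of this theorem, based on three energy estimates and Ladyzhenskaya's inequality. It uses no strong solutions, local energy inequality, pressure estimate or paradifferential calculus. It also shows that the elastic energy density need not be convex.
\end{abstract}

\maketitle

\section{Introduction}

We study the following system on $(0,T)\times\TT$, where $\TT=(\RR/2\pi\mathbb Z)^2$ and $0<T<\infty$:
\begin{equation}\label{sys}
\begin{cases}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=\Div\big(W'(F)F^\top-\nabla M\odot\nabla M\big)+\mu_0(\nabla\Hx)^\top M,\\
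\partial_t F+u\cdot\nabla F-\nabla u\,F=\kappa\Delta F,\\
\partial_t M+u\cdot\nabla M=-M\wedge\He-M\wedge(M\wedge\He),\\
\Div u=0,\qquad \Div F^\top=0,\qquad |M|=1.
\end{cases}
\end{equation}
The unknowns are the velocity $u\in\RR^2$, the pressure $p$, the deformation tensor $F\in\RR^{2\times2}$ and the magnetization $M\in\RR^3$. The effective field is
\[
\He=\Delta M+\mu_0\Hx-\psi'(M).
\]
The constants $\nu,\kappa>0$ and $\mu_0$, the elastic energy density $W$, the anisotropy $\psi$ and the applied field $\Hx(t,x)$ are given. We sum over repeated indices and write $(\nabla u)_{ij}=\partial_ju_i$, $(\Div A)_i=\partial_jA_{ij}$ and $(\nabla M\odot\nabla M)_{ij}=\partial_iM\cdot\partial_jM$.

\subsection{The model and related works}
System \eqref{sys} couples the Navier--Stokes equations with a regularized transport equation for $F$ and the Landau--Lifshitz--Gilbert (LLG) equation for $M$. It was derived in \cite{For,BFLS}. Global weak solutions for small data were obtained in \cite{BFLS,KKS}, and \cite{KKS} also treats local strong solutions and weak--strong uniqueness. Uniqueness for a penalized model is proved in \cite{SZ}. An account of later developments can be found in the introduction of \cite{SS}.

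For large data, the model to follow is Struwe's theorem \cite{Str} on the harmonic map heat flow of surfaces. It was extended to the LLG equation in \cite{GH} and to nematic liquid crystals in \cite{Hong,LLW}, with uniqueness results for the latter in \cite{LW,LTX}. The corresponding theorem for \eqref{sys} is due to De Anna, Kortum and Schl\"omerkemper \cite{DKS}; see also the thesis \cite{Kor}. Their existence proof starts from the strong solutions of \cite{KKS} and bounds their lifespan from below by a higher-order blow-up criterion, a local energy inequality and a pressure estimate. Their uniqueness proof works in $\dot H^{-1/2}$ and uses Bony's decomposition, commutator estimates and Osgood's lemma. The aim of this paper is to prove their theorem without these tools.

\subsection{Main result}
Function spaces are over $\TT$ unless another domain is shown. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_4$ for the $L^4$ norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product and the dualities extending it. The energy space is the Hilbert space
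\[
X=\{(u,F,M)\in L^2\times L^2\times H^1:\ \Div u=0,\ \Div F^\top=0\}.
\]
An element of $X$ is \emph{admissible} if $|M|=1$ almost everywhere.

\begin{definition}\label{def}
A \emph{Struwe-like solution} is a weakly continuous map $(u,F,M):[0,T]\to X$ with admissible values and the following properties.
\begin{enumerate}
\item[(a)] $u,F\in L^2(0,T;H^1)$ and $\partial_tF\in L^2(0,T;H^{-1})$.
\item[(b)] There are times $0=T_0<T_1<\dots<T_N\le T$, with $N\ge0$, such that
\[
M\in L^2(I;H^2),\qquad \partial_tM\in L^2(I;L^2),\qquad \partial_tu\in L^2(I;H^{-1})
\]
for $I=[T_i,t]$ whenever $i<N$ and $T_i<t<T_{i+1}$, and for $I=[T_N,T]$.
\item[(c)] The first two equations of \eqref{sys} hold in the sense of distributions, for some $p$, and the third holds almost everywhere.
\end{enumerate}
The elements of the smallest set $\{T_1,\dots,T_N\}$ allowed in {\rm(b)} are the \emph{singular times}.
\end{definition}

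This is the notion of \cite[Definition 1.1]{DKS}, with the constraints in \eqref{sys} and the weak continuity written out. Weak continuity prevents $M$ from jumping at a singular time, and it is used in the same way in the uniqueness proof of \cite{DKS}. It is automatic for a solution bounded in $X$ whose time derivatives are taken in the sense of distributions on all of $(0,T)$.

We make two assumptions.
\begin{enumerate}
\item[(A1)] $W\in C^1(\RR^{2\times2})$, $W'$ is globally Lipschitz, and there are $\chi,C_W>0$ such that $|W'(A)-\chi A|\le C_W$ for all $A$.
\item[(A2)] $\psi\in C^2(\RR^3)$, and $\Hx$, $\nabla\Hx$ are continuous on $[0,T]\times\TT$.
\end{enumerate}
Both are contained in the hypotheses of \cite{DKS}. The constants $C$ and $K$ below depend only on $\nu,\kappa,\mu_0,W,\psi$ and the suprema of $|\Hx|$ and $|\nabla\Hx|$.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. Every admissible $(u_0,F_0,M_0)\in X$ is the initial value of exactly one Struwe-like solution. There is an absolute constant $\ee_0>0$ such that, for each singular time $t_*$, some point $y\in\TT$ satisfies
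\begin{equation}\label{conc}
\limsup_{t\nearrow t_*}\int_{B_R(y)}|\nabla M(t,x)|^2\,dx\ge\ee_0\qquad\text{for all }R>0.
\end{equation}
The number of singular times is at most $\ee_0^{-1}e^{KT}(1+E_0)$, where $E_0=\|u_0\|^2+\chi\|F_0\|^2+\|\nabla M_0\|^2$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{DKS}, with any choice of the radius $R_0$ appearing there. That paper assumes in addition that $W$ is convex and that $\Hx$ is $C^1$ in time. Condition (A1) holds for every $C^2$ density that equals $\frac\chi2|A|^2$ outside a bounded set. It therefore allows frame-indifferent densities that are minimized exactly on $SO(2)$, and no such density is convex.
\end{remark}

The main simplification of the existence proof is to solve the system locally in time \emph{directly in the energy space}. In Struwe's scheme, the local energy inequality serves to give smooth approximate solutions a common lifespan. We instead subtract a fixed trigonometric polynomial from the datum, so that the remainder is small in $X$. One Galerkin estimate then keeps the remainder small for a short time. This estimate needs no cancellation between the equations: it uses only the quadratic growth of the nonlinear terms and the identity $(a\wedge b)\cdot b=0$. The same two features give uniqueness, when $(\delta u,\delta F,\delta M)$ is measured in $H^{-1}\times H^{-1}\times L^2$. The coupling structure enters only once, in a global energy estimate with the multipliers $(u,\chi F,-\Delta M)$.

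Most of the individual devices are known. The localized Ladyzhenskaya inequality and the counting of singular times by loss of energy are Struwe's \cite{Str}. Splitting a critical datum into a smooth part and a small part is classical for the Navier--Stokes equations; see \cite{CDGG}. Applying Galerkin's method to an unconstrained LLG equation and recovering $|M|=1$ afterwards is done, for more regular data, in \cite{CF,BFLS}. The truncation $M/\max\{1,|M|\}$ is used in \cite{Wang,CW}. The multiplier $\chi F$ appears in the local energy inequality of \cite{DKS}. Estimating differences one full derivative below the energy is the method of Li, Titi and Xin \cite{LTX} for the Ericksen--Leslie system. Our contribution is to combine these devices so that nothing else is needed.

Section \ref{sec:ex} proves existence, up to two lemmata whose proofs are given in Section \ref{sec:tech}. Section \ref{sec:un} proves uniqueness.

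\section{Existence of weak solutions}\label{sec:ex}

In this section we prove the following part of Theorem \ref{main}.

\begin{theorem}\label{thm:ex}
Every admissible datum is the initial value of a Struwe-like solution that has at most $\ee_0^{-1}e^{KT}(1+E_0)$ singular times and satisfies \eqref{conc} at each of them.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item[1.] Every admissible datum launches a regular solution for a short time (Lemma \ref{lem:loc}).
\item[2.] Along regular solutions, a weighted energy is nonincreasing (Lemma \ref{lem:en}).
\item[3.] Regularity can be lost only through \eqref{conc}, which costs a fixed amount of energy (Lemma \ref{lem:alt}). We then restart from the weak limit.
\end{enumerate}

We first put the system in a compact form. If $M\in H^2$ and $|M|=1$, then $M\cdot\Delta M=-|\nabla M|^2$. Hence the component $\tau$ of $\Delta M$ orthogonal to $M$ satisfies
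\begin{equation}\label{tau}
\tau=\Delta M+|\nabla M|^2M=-M\wedge(M\wedge\Delta M),\qquad |\Delta M|^2=|\tau|^2+|\nabla M|^4.
\end{equation}
Let $F^1,F^2$ be the columns of $F$, and set
\[
v=(u,F^1,F^2),\qquad U=(v,\nabla M),\qquad \cA=\operatorname{diag}(\nu,\kappa,\kappa),\qquad\lambda=\min\{1,\nu,\kappa\}.
\]
Thus $v$ consists of three divergence-free vector fields. The Leray projection $\PP$, which preserves means, and the divergence act on each of the three separately. System \eqref{sys} becomes
\begin{equation}\label{short}
\partial_tv-\cA\Delta v=\PP(\Div\Sigma+f),\qquad \partial_tM-\Delta M+M\wedge\Delta M=g,
\end{equation}
where
\begin{align*}
\Sigma&=\big(W'(F)F^\top-\nabla M\odot\nabla M-u\otimes u,\ \ u\otimes F^1-F^1\otimes u,\ \ u\otimes F^2-F^2\otimes u\big),\\
f&=\big(\mu_0(\nabla\Hx)^\top M,\,0,\,0\big),\qquad g=|\nabla M|^2M-u\cdot\nabla M+b,\\
b&=-M\wedge h-M\wedge(M\wedge h),\qquad h=\mu_0\Hx-\psi'(M).
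\end{align*}
Indeed, the last two entries of $\Sigma$ are antisymmetric matrices, so $\PP$ leaves their divergences unchanged. The pressure is recovered by applying $\mathrm{Id}-\PP$ to the first entry of $\Div\Sigma+f$.

Regard $\Sigma,f,g$ as functions of $(t,x,M,U)$, with $|M|\le1$. Let $\delta$ denote the difference of the values at $(M_1,U_1)$ and $(M_2,U_2)$, and put $\omega=1+|U_1|+|U_2|$. Then (A1) and (A2) give the pointwise bounds
\begin{gather}
|f|+|b|\le C,\qquad |\Sigma|+|g|\le C(1+|U|^2),\label{growth}\\
|\delta\Sigma|+|\delta f|+|\delta g|\le C\big(\omega|\delta U|+\omega^2|\delta M|\big).\label{lip}
\end{gather}
For the elastic stress, write $\delta(W'(F)F^\top)=(W'(F_1)-W'(F_2))F_1^\top+W'(F_2)\,\delta F^\top$ and use $|W'(A)|\le\chi|A|+C_W$. All the other terms are polynomials of degree at most two in $U$, with coefficients that are bounded and Lipschitz in $M$.

The following inequalities are proved in Section \ref{sec:tech}. The first is a form of \cite[Lemma 3.1]{Str}.

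\begin{lemma}\label{lem:lady}
There is an absolute constant $c$ with the following property. If $\TT$ is divided into $n^2$ squares $Q$ of side $r=2\pi/n$, then every vector-valued $Y\in H^1$ satisfies
\begin{equation}\label{struwe}
\|Y\|_4^4\le c\,\max_Q\|Y\|_{L^2(Q)}^2\,\big(\|\nabla Y\|^2+r^{-2}\|Y\|^2\big).
\end{equation}
Moreover, for all $\omega\in L^4$ and $\ee>0$,
\begin{gather}
\|Y\|_4^4\le c\,\|Y\|^2\big(\|\nabla Y\|^2+\|Y\|^2\big),\label{lady}\\
\|\omega Y\|^2\le\ee\|\nabla Y\|^2+C_\ee\big(1+\|\omega\|_4^4\big)\|Y\|^2.\label{weight}
\end{gather}
\end{lemma}

From now on we fix $\ee_0=1/(2c)$.

A \emph{regular solution} on a compact interval $I\subset[0,T]$ is a distributional solution $(v,M)$ of \eqref{short} such that
\[
\Div v=0,\qquad |M|=1,\qquad U\in L^\infty(I;L^2)\cap L^2(I;H^1).
\]
For such a solution, \eqref{lady} gives $U\in L^4(I\times\TT)$, and \eqref{growth} gives $\Sigma,g\in L^2(I\times\TT)$. By \eqref{short}, the solution therefore belongs to the Hilbert space
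\[
\cW(I)=\big\{(v,M)\in L^2(I;H^1\times H^2):\ \partial_t(v,M)\in L^2(I;H^{-1}\times L^2)\big\}.
\]
We use two standard facts about this space \cite[Chapter III, Lemma 1.2 and Theorem 2.1]{Tem}.
\begin{itemize}
\item (Lions--Magenes) $\cW(I)$ embeds continuously in $C(I;L^2\times H^1)$. For its elements, $\|v\|^2$ and $\|\nabla M\|^2$ are absolutely continuous in time, with derivatives $2\langle\partial_tv,v\rangle$ and $-2\langle\partial_tM,\Delta M\rangle$. The same holds for each component.
\item (Aubin--Lions) $\cW(I)$ embeds compactly in $L^2(I;L^2\times H^1)$.
\end{itemize}
In particular, regular solutions are continuous with values in $X$. Two of them on adjacent intervals form a regular solution on the union if they agree at the common endpoint.

\begin{lemma}[Local existence]\label{lem:loc}
For every $t_0\in[0,T)$ and every admissible $(v_0,M_0)\in X$, there are $t_1\in(t_0,T]$ and a regular solution on $[t_0,t_1]$ that equals $(v_0,M_0)$ at time $t_0$.
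\end{lemma}

This lemma is also proved in Section \ref{sec:tech}. For the energy estimate, define
\[
E=\|u\|^2+\chi\|F\|^2+\|\nabla M\|^2,\qquad D=\nu\|\nabla u\|^2+\kappa\chi\|\nabla F\|^2+\|\tau\|^2.
\]

\begin{lemma}[Energy estimate]\label{lem:en}
There is $K>0$ such that, along every regular solution, $\cE(t)=e^{-Kt}(1+E(t))$ satisfies
\[
\cE'+e^{-KT}D\le0\qquad\text{for almost every }t.
\]
\end{lemma}

\begin{proof}
We test the three equations with $u$, $\chi F$ and $-\Delta M$. Since $\Div u=0$, the terms $u\cdot\nabla u$ and $u\cdot\nabla F$ do not contribute. We also use $\partial_j(\partial_iM\cdot\partial_jM)=\partial_iM\cdot\Delta M+\frac12\partial_i|\nabla M|^2$, and the fact that $\tau$ and $b$ are orthogonal to $M$. This gives
\begin{align*}
\frac12\ddt\|u\|^2+\nu\|\nabla u\|^2&=-\langle W'(F)F^\top,\nabla u\rangle-\langle u\cdot\nabla M,\Delta M\rangle+\mu_0\langle(\nabla\Hx)^\top M,u\rangle,\\
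\frac\chi2\ddt\|F\|^2+\kappa\chi\|\nabla F\|^2&=\langle\chi FF^\top,\nabla u\rangle,\\
\frac12\ddt\|\nabla M\|^2+\|\tau\|^2&=\langle u\cdot\nabla M,\Delta M\rangle-\langle b,\tau\rangle.
\end{align*}
All the products are integrable in space and time, because $U\in L^4$ and $\nabla U\in L^2$. Adding the three identities and using (A1), \eqref{growth} and Young's inequality, we find
\[
\tfrac12E'+D\le C_W\|F\|\,\|\nabla u\|+C\|u\|+C\|\tau\|\le\tfrac12D+\tfrac12K(1+E).
\]
Multiplication by $2e^{-Kt}$ proves the claim.
\end{proof}

\begin{lemma}[Continuation or loss of energy]\label{lem:alt}
Let $t_0<t_*\le T$, and let $(v,M)$ be a regular solution on $[t_0,t]$ for every $t\in(t_0,t_*)$. As $t\nearrow t_*$, $(v,M)(t)$ converges weakly in $X$ to an admissible element, which we take as the value at $t_*$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(i)] $(v,M)$ is a regular solution on $[t_0,t_*]$;
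\item[(ii)] some $y\in\TT$ satisfies \eqref{conc}, and $E(t_*)\le\lim_{t\nearrow t_*}E(t)-\ee_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:en}, $E$ is bounded and has a limit as $t\nearrow t_*$, and $D\in L^1(t_0,t_*)$. Hence $\Sigma\in L^\infty(t_0,t_*;L^1)$ and
\[
\partial_tM=\tau-M\wedge\tau-u\cdot\nabla M+b\in L^2(t_0,t_*;L^1).
\]
Since $L^1\subset H^{-2}$, it follows that
\begin{equation}\label{dt}
\partial_t(v,M)\in L^2(t_0,t_*;H^{-3}).
\end{equation}
Thus $(v,M)(t)$ converges in $H^{-3}$. Being bounded in $X$, it converges weakly in $X$, say to $(v_*,M_*)$. By Rellich's theorem $M(t)\to M_*$ in $L^2$, so $|M_*|=1$.

Suppose that no point satisfies \eqref{conc}. Then each point is the center of an open ball $B$ such that $\int_B|\nabla M(t)|^2<\ee_0$ for all $t$ close to $t_*$. Finitely many of these balls cover $\TT$. For $n$ large, each square of side $r=2\pi/n$ lies in one of them. By \eqref{tau}, \eqref{struwe} and the identity $\|\nabla^2M\|=\|\Delta M\|$, almost every $t$ close to $t_*$ satisfies
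\[
\|\Delta M\|^2=\|\tau\|^2+\|\nabla M\|_4^4\le\|\tau\|^2+\tfrac12\|\Delta M\|^2+\tfrac12r^{-2}\|\nabla M\|^2.
\]
Hence $\|\Delta M\|^2\le2D+r^{-2}E$, which is integrable up to $t_*$. This proves (i).

Suppose now that $y$ satisfies \eqref{conc}. The norms of $u$ and $F$ are weakly lower semicontinuous, and weak convergence gives $\|\nabla M(t)\|^2=\|\nabla M_*\|^2+\|\nabla M(t)-\nabla M_*\|^2+o(1)$. Therefore
\[
\lim_{t\nearrow t_*}E(t)-E(t_*)\ge\limsup_{t\nearrow t_*}\|\nabla M(t)-\nabla M_*\|^2.
\]
On the other hand, the triangle inequality in $L^2(B_R(y))$ gives
\[
\limsup_{t\nearrow t_*}\|\nabla M(t)-\nabla M_*\|\ge\sqrt{\ee_0}-\|\nabla M_*\|_{L^2(B_R(y))}.
\]
Letting $R\to0$ proves (ii).
\end{proof}

The next proof uses the uniqueness of regular solutions, Proposition \ref{prop:un}. That proposition does not depend on Lemmata \ref{lem:loc}--\ref{lem:alt}.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
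We start at $T_0=0$. Suppose that the solution has been constructed up to a time $T_i<T$, where its value is admissible. Let $t_*$ be the supremum of those $t\le T$ for which a regular solution with this initial value exists on $[T_i,t]$. By Lemma \ref{lem:loc}, $t_*>T_i$. By Proposition \ref{prop:un}, these solutions extend one another. Lemma \ref{lem:alt} then defines the solution on $[T_i,t_*]$.

If it is regular on $[T_i,t_*]$, then $t_*=T$, since otherwise Lemma \ref{lem:loc} would extend it. In this case we stop, with $N=i$.

If it is not regular on $[T_i,t_*]$, we put $T_{i+1}=t_*$. Since $E$ is bounded and $D$ is integrable, the failure of regularity means that
\begin{equation}\label{blow}
\int_t^{T_{i+1}}\|\Delta M\|^2\,ds=\infty\qquad\text{for all }t\in[T_i,T_{i+1}).
\end{equation}
Alternative (ii) of Lemma \ref{lem:alt} gives \eqref{conc} at $T_{i+1}$. Together with Lemma \ref{lem:en}, it also gives
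\[
\cE(T_{i+1})+e^{-KT}\Big(\ee_0+\int_{T_i}^{T_{i+1}}D\,dt\Big)\le\cE(T_i).
\]
We stop if $T_{i+1}=T$, and otherwise repeat the construction from $T_{i+1}$. Since $\cE\ge0$ and $\cE(0)=1+E_0$, the construction reaches $T$ after finitely many steps, and
\[
N\ee_0+\int_0^TD\,dt\le e^{KT}(1+E_0).
\]

The resulting map is weakly continuous in $X$ and satisfies (b) of Definition \ref{def}. It has no jumps, and \eqref{dt} holds on each subinterval. Hence the equations hold across the times $T_i$, with distributional time derivatives on all of $(0,T)$, which gives (c). The last estimate shows that $u,F\in L^2(0,T;H^1)$. Thus $u,F\in L^4((0,T)\times\TT)$ by \eqref{lady}, and \eqref{short} yields $\partial_tF\in L^2(0,T;H^{-1})$. This gives (a). Finally, by \eqref{blow}, every set of times allowed in (b) contains $T_1,\dots,T_N$. These are therefore exactly the singular times.
\end{proof}

\section{Proofs of two technical lemmata}\label{sec:tech}

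\begin{proof}[Proof of Lemma \ref{lem:lady}]
Ladyzhenskaya's inequality on the unit square states that
\[
\int|z|^4\le c\int|z|^2\int\big(|\nabla z|^2+|z|^2\big)
\]
for scalar $H^1$ functions $z$. It follows from the version for $H^1_0$ in \cite[Chapter III, Lemma 3.3]{Tem} by reflection and a cut-off. We rescale it to a square $Q$ of side $r$ and take $z=|Y|$, so that $|\nabla z|\le|\nabla Y|$. This gives
\[
\int_Q|Y|^4\le c\int_Q|Y|^2\int_Q\big(|\nabla Y|^2+r^{-2}|Y|^2\big).
\]
Summing over $Q$ proves \eqref{struwe}, and the case $n=1$ implies \eqref{lady}. Finally,
\[
\|\omega Y\|^2\le\|\omega\|_4^2\|Y\|_4^2\le\sqrt c\,\|\omega\|_4^2\,\|Y\|\big(\|\nabla Y\|+\|Y\|\big),
\]
and Young's inequality gives \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
The map $\rho(M)=M/\max\{1,|M|\}$ is Lipschitz on $\RR^3$ and satisfies $|\rho|\le1$. We drop the constraint $|M|=1$ and solve
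\begin{equation}\label{trunc}
\partial_tv-\cA\Delta v=\PP(\Div\Sigma+f_\rho),\qquad\partial_tM-\Delta M+\rho(M)\wedge\Delta M=g_\rho.
\end{equation}
Here $f_\rho,g_\rho$ are $f,g$ evaluated at $(t,x,\rho(M),U)$. They obey \eqref{growth} for every $M\in\RR^3$.

\smallskip\noindent\emph{Step 1: a uniform estimate.}
Let $P_n$ be the orthogonal projection onto the Fourier modes $|k|\le n$. It commutes with $\PP$ and with derivatives. Let $(v^n,M^n)$, in the range of $P_n$ and with $\Div v^n=0$, solve the system obtained by applying $P_n$ to \eqref{trunc}, with value $P_n(v_0,M_0)$ at $t_0$. This is an ordinary differential equation whose right-hand side is continuous, and locally Lipschitz in the unknown.

Let $U_0=(v_0,\nabla M_0)$, and let $\eta\in(0,1]$ be a number to be fixed below. Choose $\ell$ with $\|U_0-P_\ell U_0\|\le\eta/2$, and put $(\bar v,\bar M)=P_\ell(v_0,M_0)$ and $\bar U=P_\ell U_0$. For $n\ge\ell$ set
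\[
z=v^n-\bar v,\qquad m=M^n-\bar M,\qquad Y=(z,\nabla m)=U^n-\bar U.
\]
Then $\|Y(t_0)\|\le\eta/2$. We test the two equations with $z$ and $-\Delta m$, which removes the projections. Since $(\rho(M^n)\wedge\Delta m)\cdot\Delta m=0$ and $\|\Delta m\|=\|\nabla^2m\|$, we obtain
\[
\frac12\ddt\|Y\|^2+\lambda\|\nabla Y\|^2\le-\langle\cA\nabla\bar v+\Sigma,\nabla z\rangle+\langle f_\rho,z\rangle-\langle\Delta\bar M-\rho(M^n)\wedge\Delta\bar M+g_\rho,\Delta m\rangle.
\]
By \eqref{growth}, $|\Sigma|+|g_\rho|\le C(1+|\bar U|^2+|Y|^2)$. Young's inequality now gives
\[
\ddt\|Y\|^2+\lambda\|\nabla Y\|^2\le C_0\|Y\|_4^4+\|Y\|^2+C_1.
\]
Here $C_0$ is independent of $\eta$, $\ell$ and $n$, while $C_1$ depends on $\bar U$ but not on $n$. Fix $\eta$ so that $C_0c\eta^2\le\lambda/2$. As long as $\|Y\|\le\eta$, inequality \eqref{lady} gives $C_0\|Y\|_4^4\le\frac\lambda2(\|\nabla Y\|^2+1)$, and hence
\begin{equation}\label{small}
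\ddt\|Y\|^2+\frac\lambda2\|\nabla Y\|^2\le C_1+2.
\end{equation}
Put $t_1=\min\{T,\,t_0+\eta^2/(2C_1+4)\}$ and $I=[t_0,t_1]$. On $I$, \eqref{small} improves the bound $\|Y\|\le\eta$ to $\|Y\|^2\le\frac34\eta^2$. By continuity, this bound and \eqref{small} hold on $I$ for as long as the solution exists.

Thus $U^n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, hence in $L^4_{t,x}$, uniformly in $n$. By \eqref{growth} and the equations, $\partial_tv^n$ is bounded in $L^2_tH^{-1}_x$ and $\partial_tM^n$ is bounded in $L^2_{t,x}$. The latter bound also controls the mean of $M^n$. The approximate solutions therefore exist on all of $I$ and are bounded in $\cW(I)$.

\smallskip\noindent\emph{Step 2: passage to the limit.}
By the Aubin--Lions lemma, a subsequence converges weakly in $\cW(I)$ to some $(v,M)$, with $(M^n,U^n)\to(M,U)$ almost everywhere. The terms $\Sigma,f_\rho,g_\rho$ are bounded in $L^2(I\times\TT)$ and converge almost everywhere, so they converge weakly in $L^2$. The same weak convergence holds for $\rho(M^n)\wedge\Delta M^n$, because the first factor is bounded and converges almost everywhere, while the second converges weakly in $L^2$. Testing with trigonometric polynomials shows that $(v,M)$ solves \eqref{trunc}, and clearly $\Div v=0$. Evaluation at $t_0$ is a bounded linear map on $\cW(I)$, so $(v,M)(t_0)=(v_0,M_0)$.

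\smallskip\noindent\emph{Step 3: the constraint.}
Let $w=|M|^2-1$, and take the scalar product of the second equation in \eqref{trunc} with $2M$. Since $\rho(M)$ is a positive multiple of $M$, the terms containing a vector product vanish. We are left with
\[
\partial_tw+u\cdot\nabla w-\Delta w=2|\nabla M|^2\big(M\cdot\rho(M)-1\big).
\]
The last bracket equals $w$ where $|M|\le1$ and $|M|-1$ elsewhere, so its modulus is at most $|w|$. We may test with $w$. Indeed, $w(t)\in H^2$ for almost every $t$, and $\partial_t(w^2)=4wM\cdot\partial_tM$ is integrable because $M\in L^\infty(I;L^6)$ and $\partial_tM\in L^2(I;L^2)$. Using $\Div u=0$ and \eqref{weight}, we get
\[
\frac12\ddt\|w\|^2+\|\nabla w\|^2\le2\int_{\TT}|\nabla M|^2w^2\le\|\nabla w\|^2+C\big(1+\|\nabla M\|_4^4\big)\|w\|^2.
\]
Since $\nabla M\in L^4(I\times\TT)$ and $w(t_0)=0$, Gronwall's lemma gives $w=0$. Hence $\rho(M)=M$, and $(v,M)$ is a regular solution of \eqref{short}.
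\end{proof}

\section{Uniqueness of weak solutions}\label{sec:un}

Together with Theorem \ref{thm:ex}, the following result proves Theorem \ref{main}.

\begin{theorem}\label{thm:un}
Two Struwe-like solutions with the same initial value coincide on $[0,T]$.
\end{theorem}

It follows from a stability estimate in the spirit of \cite{LTX}. We use the norm $\|z\|_{H^{-1}}^2=\langle z,(1-\Delta)^{-1}z\rangle$.

\begin{prop}\label{prop:un}
Let $(v_1,M_1)$ and $(v_2,M_2)$ be regular solutions on $I=[t_0,t_1]$, and let $\omega=1+|U_1|+|U_2|\in L^4(I\times\TT)$. Then $\delta\cE=\|v_1-v_2\|_{H^{-1}}^2+\|M_1-M_2\|^2$ satisfies
\[
\delta\cE(t)\le\delta\cE(t_0)\exp\Big(C\int_{t_0}^t\big(1+\|\omega\|_4^4\big)\,ds\Big)\qquad\text{for all }t\in I.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:un}]
Let $t_0$ be the supremum of those $t$ for which the two solutions agree on $[0,t]$. By weak continuity they agree at $t_0$. Suppose that $t_0<T$. By Definition \ref{def}, both are regular solutions on $[t_0,t_1]$ for some $t_1>t_0$, whether or not $t_0$ is a singular time. Proposition \ref{prop:un} shows that they agree on $[t_0,t_1]$, which is a contradiction.
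\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:un}]
Write $\delta v=v_1-v_2$, and similarly for the other quantities. Set
\[
\varphi=(1-\Delta)^{-1}\delta v,\qquad Z=(\varphi,\nabla\varphi,\delta M).
\]
Then $\Div\varphi=0$, and Plancherel's identity gives
\begin{equation}\label{Z}
\|Z\|^2=\delta\cE,\qquad\|\nabla Z\|^2\le\|\delta v\|^2+\|\nabla\delta M\|^2=\|\delta U\|^2.
\end{equation}
Since $(\delta v,\delta M)\in H^1(I;H^{-1}\times L^2)$, we may test the difference of the two systems \eqref{short} with $(\varphi,\delta M)$.

The only term that needs care is $M\wedge\Delta M=\partial_j(M\wedge\partial_jM)$. Its highest-order part cancels:
\[
-\langle\delta(M\wedge\Delta M),\delta M\rangle=\langle\delta M\wedge\partial_jM_1+M_2\wedge\partial_j\delta M,\ \partial_j\delta M\rangle=\langle\delta M\wedge\partial_jM_1,\partial_j\delta M\rangle.
\]
Using $-\Delta\varphi=\delta v-\varphi$, we obtain
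\begin{align*}
\frac12\ddt\|Z\|^2+\langle\cA\delta v,\delta v\rangle+\|\nabla\delta M\|^2
={}&\langle\cA\delta v,\varphi\rangle-\langle\delta\Sigma,\nabla\varphi\rangle+\langle\delta f,\varphi\rangle\\
&+\langle\delta g,\delta M\rangle+\langle\delta M\wedge\partial_jM_1,\partial_j\delta M\rangle.
\end{align*}
By \eqref{lip} and $\omega\ge1$, each of the five integrands on the right is bounded by $C(\omega|\delta U||Z|+\omega^2|Z|^2)$. Young's inequality, followed by \eqref{weight} and \eqref{Z}, therefore gives
\[
\frac12\ddt\|Z\|^2+\lambda\|\delta U\|^2\le\frac\lambda2\|\delta U\|^2+C\|\omega Z\|^2\le\lambda\|\delta U\|^2+C\big(1+\|\omega\|_4^4\big)\|Z\|^2.
\]
Gronwall's lemma completes the proof.
\end{proof}

\end{document}
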